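\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=1.04in,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\nm}{\operatorname{nm}}
\newcommand{\eps}{\varepsilon}

\title{Explicit Binary Codes over Complete Graphs near the Singleton Bound:
Node Erasures, Clique Erasures, and Spaces of Ramsey Graphs}
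\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary code over graphs places one bit on every edge and loop of the complete
graph on \(n\) vertices. If it is decodable from every set of \(k\) surviving
vertices, its dimension is at most \(\binom{k+1}2\). We construct explicit
binary linear codes with this property and with dimension at least
\((1-\eps)\binom{k+1}2\) whenever
\[
 2^{(\eps^{-1}\log\log n)^C}\leq k\leq n,
\]
where \(C\) is an absolute constant. Thus the graph Singleton bound is attained
asymptotically by explicit binary codes even when only quasi-polylogarithmically
many vertices survive. Earlier algebraic constructions needed at least of the
order of \(\sqrt n\) survivors and did not approach the bound in that regime.
Every nonzero codeword is a graph with no clique and no independent set of size
\(k\), so the codes are explicit linear spaces of Ramsey graphs of
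asymptotically maximum dimension. In the same range we construct explicit codes
that correct the erasure of any \(k\)-vertex clique with redundancy at most
\((1+\eps)\binom{k+1}2\). This is again asymptotically optimal, and it removes
the factor \(\log n\) paid by BCH codes.
\end{abstract}

\section{Introduction}

In a code over graphs, the coordinates are the edges and loops of the complete
graph on \(n\) vertices, and a failed vertex destroys every coordinate that
touches it. The model is due to Yohananov and Yaakobi \cite{YY}. When \(k\)
vertices survive, the decoder sees \(\binom{k+1}2\) symbols, so the dimension
cannot exceed this number. This is the graph Singleton bound. It is attained
for every \(k\) over fields of size at least \(n-1\) \cite{YY}.

Over the binary field, the algebraic constructions that come close to the bound
need many survivors. Optimal codes for two failures and nearly optimal codes
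for three appear in \cite{YY,YEY}. Symmetric rank-metric codes \cite{Schmidt}
and the recent multi-slope codes of Zabokritskiy \cite{Z} tolerate more
failures, but their dimension vanishes when about half of the vertices fail.
The paper \cite{Z} closes by asking for explicit families that connect the
regime of fixed distance with that of linear distance.

Random codes behave far better. A union bound gives binary linear codes whose
dimension is within \(\log\binom nk+O(1)\) of the graph Singleton bound
\cite{KPS,Z}. The bound is therefore asymptotically tight as soon as
\(k/\log n\to\infty\). This has no counterpart in the Hamming metric, where a
binary code of relative distance above \(2/3\) has at most two words. The
problem is to find such codes explicitly.

For \(k=(1-\delta)n\) with \(\delta\) fixed, the optimal rate is
\((1-\delta)^2\). Kopparty, Potukuchi, and Sha \cite{KPS} gave explicit codes
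of rate \((1-\delta^{1/3})^6-o(1)\). Chen, Cheraghchi, and Shagrithaya
\cite{CCS} improved this to \((1-\sqrt\delta)^4-o(1)\) and reached the optimal
rate for bipartite graphs. For \(k=o(n)\), the dual-BCH codes of \cite{KPS}
apply, but their analysis by character sums requires \(k\) to be at least of
the order of \(\sqrt n\). We know of no earlier explicit binary family of
dimension \(\Omega(k^2)\) with \(k=o(n)\).

Small values of \(k\) lead into Ramsey theory. As noted in \cite{KPS,CCS}, if
a loopless linear code decodable from any \(k\) vertices contains the complete
graph, then each of its other nonzero words has no clique and no independent
set of size \(k\). To construct even one such graph is an old problem of
Erd\H{o}s. Chattopadhyay and Zuckerman \cite{CZ} and Cohen \cite{Cohen} reached
\(k=2^{(\log\log n)^{O(1)}}\), and Li \cite{Li23} reached
\(k=(\log n)^{O(1)}\). A two-source extractor with several output bits
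\cite{Li16} gives a linear space of such graphs. Its dimension is the output
length, which is at most \(2\log k\), whereas the Singleton bound allows about
\(k^2/2\). We close this gap in the range of \cite{CZ,Cohen}.

The complementary erasure pattern is the set of coordinates inside \(k\)
vertices. It gives the clique metric of \cite{Z}, whose Singleton bound asks
for at least \(\binom{k+1}2\) checks. A BCH code that ignores the shape of the
pattern uses \(O(k^2\log n)\) checks. Exactly optimal codes for the two metrics
are dual to each other \cite{Z}, but this duality does not transfer nearly
optimal codes, so the clique metric needs its own construction.

\subsection{Contributions}

Throughout, \(C\) is an absolute constant and
\(2^{(\eps^{-1}\log\log n)^C}\leq k\leq n\).

\begin{enumerate}
\item \emph{Node erasures.}
We construct explicit binary linear codes of dimension at least
\((1-\eps)\binom{k+1}2\) that correct any \(n-k\) node erasures
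(Theorem~\ref{thm:node}). Every nonzero codeword has both an edge and a
non-edge inside every set of \(k\) vertices. One construction covers all
distances from one to \(n-2^{(\log\log n)^{O(1)}}\).

\item \emph{Clique erasures.}
We construct explicit binary linear codes of redundancy at most
\((1+\eps)\binom{k+1}2\) that correct the erasure of any clique on \(k\)
vertices (Theorem~\ref{thm:clique}). Their duals are sample spaces with
asymptotically optimal seed length in which every induced subgraph on \(k\)
vertices is exactly uniform.

\item \emph{Row codes with few exceptions.}
Both results follow from an explicit assignment of a sparse linear map to each
vertex. On any prescribed set of columns of a suitable size, all but
quasi-polylogarithmically many of these maps have nearly the largest possible
rank (Theorem~\ref{thm:rows}).
\end{enumerate}

The outer architecture, a code across the rows combined with a family of
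erasure codes inside the rows, is that of the bipartite construction in
\cite{CCS}; see also \cite{Cheraghchi}. There a constant fraction of the rows
may receive an unsuitable code. Here the adversary keeps only \(k\) rows and
can choose all of them among the unsuitable ones, so the number of exceptions
must be \(o(k)\). We achieve this by letting each edge select its own hash
function, with a seed supplied by a variant of the extractor of \cite{CZ}.
Using the output of one extractor as the seed of another goes back to
Shaltiel \cite{Shaltiel}. Equidistribution of the seeds on rectangles does not
control the rank, and the variant provides joint independence for every small
set of nonexceptional columns. Related non-malleable extractors were
constructed by Li and Zhong \cite{LZ}. Finally, we pass from arrays to
undirected graphs by layering the message, as in generalized concatenation
\cite{BZ}.

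Section~\ref{sec:prelim} fixes the model and quotes the extractors that we use.
Section~\ref{sec:cells} constructs the row maps.
Sections~\ref{sec:node} and~\ref{sec:clique} derive the node-erasure and
clique-erasure codes, and Section~\ref{sec:discussion} lists what remains open.
Two probabilistic statements are proved in the appendices.

\section{Definitions and Preliminaries}
\label{sec:prelim}

Logarithms are to base two, and \([n]\triangleq\{0,\ldots,n-1\}\). A graph word
is a binary vector \(x=(x_{uv})_{0\leq u\leq v<n}\), and \(\cG_2(n)\) is the
space of all graph words. For \(T\subseteq[n]\), let \(\Cl(T)\) be the set of
coordinates with both endpoints in \(T\), loops included.

\begin{definition}[Node and clique erasures]
A linear code in \(\cG_2(n)\) corrects \(n-k\) node erasures if no nonzero
codeword vanishes on \(\Cl(T)\) for any \(k\)-set \(T\). It corrects
\(k\)-clique erasures if no nonzero codeword is supported inside \(\Cl(T)\) for
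any \(k\)-set \(T\).
\end{definition}

In the terminology of \cite{Z}, these conditions say that the node distance is
at least \(n-k+1\), respectively that the clique distance is at least \(k+1\).
Since \(|\Cl(T)|=\binom{k+1}2\), this number bounds the dimension from above in
the first case and the redundancy from below in the second.

We call a code of the first kind \emph{explicit} if the generator-matrix column
of any given coordinate can be computed deterministically in time \(k^{O(1)}\).
For the second kind we require the same of a parity-check matrix. The whole
matrix is then computable in time polynomial in \(n\), and erasures are
decoded in polynomial time by Gaussian elimination.

\begin{lemma}[Vandermonde checks]
\label{lem:vandermonde}
Let \(2^s\geq N\) and \(r\geq0\). There are \(rs\) binary linear checks on
\((\F_2^s)^N\) such that every nonzero solution has more than \(r\) nonzero
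symbols. The same number of checks suffices for vectors in \(\F_2^N\).
\end{lemma}

\begin{proof}
Identify \(\F_2^s\) with \(\F_{2^s}\), choose distinct elements \(\alpha_i\),
and impose \(\sum_i\alpha_i^jy_i=0\) for \(0\leq j<r\). For binary vectors use
the inclusion \(\F_2\subseteq\F_{2^s}\).
\end{proof}

The field \(\F_{2^s}\) can be constructed deterministically in time
\(s^{O(1)}\) \cite{Shoup}.

\begin{definition}[Extractor]
A map \(\Ext:\{0,1\}^\ell\times\{0,1\}^d\to\{0,1\}^m\) is an
\((h,\xi)\)-extractor if, for every set \(X\) of at least \(2^h\) inputs, the
value \(\Ext(x,s)\) at a uniform \(x\in X\) and an independent uniform seed
\(s\) is within total variation distance \(\xi\) of uniform.
\end{definition}

\begin{theorem}[Explicit extractors]
\label{thm:extractors}
There is a constant \(c_1\geq1\) such that, for all \(2\leq\ell\),
\(1\leq h\leq\ell\), and \(0<\xi<1/2\), there are polynomial-time
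\((h,\xi)\)-extractors with either of the following parameters:
\begin{enumerate}
\item[\rm(a)] any output length \(m\leq h/2\) and seed length
\(d\leq c_1\log(\ell/\xi)\) \textup{\cite{GUV}};
\item[\rm(b)] output length \(m=h\) and seed length
\(d\leq(\log(\ell/\xi))^{c_1}\) \textup{\cite{RRV}}.
\end{enumerate}
\end{theorem}

The seed of an extractor may be lengthened by ignoring the additional bits.

\section{Hashing Edges to Cells}
\label{sec:cells}

We think of an ordered pair \((u,v)\) as the entry in row \(u\) and column
\(v\). Each row has a table of small cells. The entry \((u,v)\) is sent to one
cell and receives a short binary vector. With truly random choices, the vectors
arriving in a cell would have nearly full rank. We show that explicit choices
have the same effect outside a few rows.

\subsection{Two forms of limited independence}

The first statement adapts the construction of \cite{CZ}. It is essential that
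the conclusion hold for \emph{every} tuple outside one small set, because the
tuples that meet in a cell form a very sparse family.

\begin{proposition}[Nearly independent columns]
\label{prop:independent}
There is an integer \(C_1\) with the following property. Let \(\ell,\tau\) be
positive integers with \(\tau\geq\max\{2,\log\ell\}\) and \(\tau^{C_1}<\ell\),
and put \(K\triangleq2^{\tau^{C_1}}\). There is a function
\(F:\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}\), computable in time
\(2^{O(\tau)}\), such that for every \(U\subseteq\{0,1\}^\ell\) with
\(|U|\geq K\) there is a set \(B(U)\) of fewer than \(K\) strings satisfying
\[
 \Bigl|\Pr_{u\in U}\bigl[F(u,w_i)=z_i\text{ for }1\leq i\leq r\bigr]-2^{-r}\Bigr|
 \leq4^{-\tau}
\]
for all \(r\leq\tau\), all distinct \(w_1,\ldots,w_r\notin B(U)\), and all
\(z\in\{0,1\}^r\).
\end{proposition}

The proof is in Appendix~\ref{app:independent}. Many columns can reach a given
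cell, but few actually do. The next lemma shows that limited independence then
determines the distribution of the cell. It is a truncated
inclusion--exclusion argument in the spirit of \cite{EGLNV}, and it is proved
in Appendix~\ref{app:rare}.

\begin{lemma}[Rare arrivals]
\label{lem:rare}
Let \(G\) be a finite set, and let \(Y=(Y_v)\) and \(Y'=(Y'_v)\) be finite
families of random variables in \(G\cup\{\bot\}\), with the \(Y'_v\)
independent. Put \(\mu\triangleq\sum_v\Pr[Y'_v\ne\bot]\), and let
\(t\geq20\mu\) be a positive integer. Suppose that
\[
 \bigl|\Pr[Y_I=g]-\Pr[Y'_I=g]\bigr|\leq2^{-t}\Pr[Y'_I=g]
 \qquad\text{for all }|I|\leq t\text{ and }g\in G^I.
\]
Then the total variation distance between \(Y\) and \(Y'\) is at most
\(4\cdot2^{-t/2}\).
\end{lemma}

\subsection{The cell assignment}

Let \(n\geq16\), \(L\geq10\), and \(\kappa\leq n\) be integers. Put
\(\Lambda\triangleq L\log\log n\), and assume
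\begin{equation}
 \log\kappa\geq\Lambda^{C_2}
\label{eq:range}
\end{equation}
for an absolute constant \(C_2\) chosen below. Define
\[
 \ell\triangleq2\lceil\log n\rceil,\qquad
 \eta\triangleq\frac1{L^2\ell},\qquad
 \xi\triangleq\Bigl(\frac\eta{20}\Bigr)^2,\qquad
 \lambda_0\triangleq\bigl\lceil6L^2\ln(9/\xi)\bigr\rceil.
\]
The number of cells in a row is the largest power of two
\(M\leq\kappa/\lambda_0\). Put
\[
 \lambda\triangleq\frac\kappa M\in[\lambda_0,2\lambda_0),\qquad
 a^-\triangleq\lfloor(1-3/L)\lambda\rfloor,\qquad
 a^+\triangleq\lceil(1+3/L)\lambda\rceil.
\]
Since \(\lambda\geq L\),
\begin{equation}
 (1-4/L)\kappa\leq Ma^-\leq\kappa\leq Ma^+\leq(1+4/L)\kappa.
\label{eq:table-size}
\end{equation}
Let \(\Ext:\{0,1\}^\ell\times\{0,1\}^d\to[M]\) be a \((\log M,\xi)\)-extractor
from Theorem~\ref{thm:extractors}(b), and set
\[
 m\triangleq d+La^+,\qquad
 t\triangleq\lceil40L\lambda\rceil,\qquad
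 \tau\triangleq tm,\qquad
 K\triangleq2^{\tau^{C_1}}.
\]
We have \(\tau\geq\lambda\geq\log\ell\). Each of \(\lambda\), \(d\), \(\tau\),
\(\log(1/\xi)\), and \(\log K\) is at most \(\Lambda^{O(1)}\). We may therefore
choose \(C_2\) so that \eqref{eq:range} implies
\begin{equation}
 \tau^{C_1}<\ell,\qquad m\leq n,\qquad L\ell\leq\kappa,\qquad
 K(La^++1)\leq\xi M,
\label{eq:slack}
\end{equation}
and so that the function \(F\) of Proposition~\ref{prop:independent} is
computable in time \(\kappa^{O(1)}\).

Write vertices as strings of length \(\ell\), and encode the pairs
\((v,i)\in[n]\times[m]\) as distinct strings of the same length. For
\(u,v\in[n]\), split the \(m\) bits \(F(u,(v,i))\), \(i\in[m]\), into a seed
\(s(u,v)\in\{0,1\}^d\) and a vector \(g(u,v)\in\F_2^{La^+}\). In row \(u\), the
column \(v\) lies in the cell
\[
 c(u,v)\triangleq\Ext\bigl(v,s(u,v)\bigr)\in[M].
\]

\begin{definition}[Regular cells and good rows]
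\label{def:good}
Let \(1\leq j\leq L\) and \(W\subseteq[n]\). A cell \(b\) of row \(u\) is
\(j\)-regular for \(W\) if the vectors \(g(u,v)\) with \(v\in W\) and
\(c(u,v)=b\) satisfy two conditions:
\begin{enumerate}
\item[(i)] their first \(ja^-\) coordinates affinely span \(\F_2^{ja^-}\);
\item[(ii)] their first \(ja^+\) coordinates are linearly independent, as a
family indexed by \(v\).
\end{enumerate}
For \(|W|=j\kappa\), row \(u\) is good for \(W\) if at most \(\eta M\) of its
cells are not \(j\)-regular for \(W\), and these cells together contain at most
\(\eta|W|\) columns of \(W\).
\end{definition}

\begin{theorem}[Few exceptional rows]
\label{thm:rows}
For every \(1\leq j\leq L\) and every \(W\subseteq[n]\) with \(|W|=j\kappa\),
fewer than \(K\) rows fail to be good for \(W\).
\end{theorem}

\begin{proof}
It suffices to find a good row in an arbitrary set \(U\) of \(K\) rows. Choose
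\(u\in U\) uniformly. Obtain \(W'\) from \(W\) by deleting every \(v\) for
which some pair \((v,i)\) lies in \(B(U)\). Fewer than \(K\) columns are
deleted, so \(|W'|\geq\kappa/2\geq M\). Any \(t\) or fewer columns of \(W'\)
involve at most \(\tau\) values of \(F\). By
Proposition~\ref{prop:independent}, every event determined by these values has
the probability that it would have for independent uniform bits, up to relative
error \(2^{-\tau}\leq2^{-t}\). We call the experiment with independent uniform
bits the ideal one.

The ideal expected load of cell \(b\) is
\[
 \mu_b\triangleq\sum_{v\in W'}\Pr_s[\Ext(v,s)=b].
\]
Recall that \(|W|=j\lambda M\). The extractor property and \(K\leq\xi|W|\) give
\[
 \sum_b|\mu_b-j\lambda|\leq2\xi|W'|+K\leq3\xi|W|.
\]
Call \(b\) typical if \(|\mu_b-j\lambda|\leq j\lambda/L\). There are at most
\(3\xi LM\) atypical cells, and the sum of \(\mu_b\) over them is at most
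\(3\xi L|W|+3\xi|W|\leq6\xi L|W|\).

Fix a typical cell \(b\). In the ideal experiment, Chernoff's inequality shows
that its load differs from \(\mu_b\) by more than \(j\lambda/L\) with
probability at most \(2e^{-\lambda/(6L^2)}\). Otherwise the load is some
\(X\) between \((1-2/L)j\lambda\) and \((1+2/L)j\lambda\). Given the seeds,
the \(X\) vectors in the cell are independent and uniform. A union bound over
affine hyperplanes shows that (i) fails with probability at most
\(2^{ja^-+1-X}\leq2^{1-\lambda/L}\). A union bound over linear relations shows
that (ii) fails with probability at most \(2^{X-ja^+}\leq2^{-\lambda/L}\).
Hence, in the ideal experiment, the cell is irregular for \(W'\) with
probability at most \(5e^{-\lambda/(6L^2)}\).

For \(v\in W'\), let \(Y_v\triangleq g(u,v)\) if \(c(u,v)=b\), and let
\(Y_v\triangleq\bot\) otherwise. Since \(20\mu_b\leq40L\lambda\leq t\),
Lemma~\ref{lem:rare} compares \(Y\) with its ideal counterpart. We obtain
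\[
 \Pr_{u\in U}[\,b\text{ is irregular for }W'\,]
 \leq5e^{-\lambda/(6L^2)}+4\cdot2^{-t/2}
 \leq9e^{-\lambda/(6L^2)}\leq\xi.
\]
The actual number \(X_b\) of columns of \(W'\) in the cell satisfies
\[
 \E X_b^2\leq2(\mu_b^2+\mu_b)\leq16(j\lambda)^2,
\]
by the relative-error bound for one and two columns. By the Cauchy--Schwarz
inequality, the expectation of \(X_b\) on the event that \(b\) is irregular is
at most \(4j\lambda\sqrt\xi\). For an atypical cell we use only
\(\E X_b\leq2\mu_b\).

Now restore the deleted columns. They affect fewer than \(K\) cells, and a cell
that was regular for \(W'\) holds at most \(La^+\) columns of \(W'\), by (ii).
Using \eqref{eq:slack}, the expected number of cells that are irregular for
\(W\) is at most
\[
 3\xi LM+\xi M+K\leq5\xi LM\leq\frac{\eta M}4.
\]
The expected number of columns of \(W\) in these cells is at most
\[
 12\xi L|W|+4\sqrt\xi\,|W|+K(La^++1)
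 \leq\bigl(13\xi L+4\sqrt\xi\bigr)|W|\leq\frac{\eta|W|}4.
\]
By Markov's inequality, \(u\) is good with probability at least \(1/2\).
\end{proof}

\section{The Node-Erasure Construction}
\label{sec:node}

An undirected edge carries only one bit, so we assign the edge \(\{u,v\}\) with
\(u<v\) to row \(u\). An early surviving vertex then sees many surviving
columns, and a late one sees few. Accordingly we divide the message into
layers. A higher layer needs more columns and is recovered from fewer rows.

By Lemma~\ref{lem:vandermonde}, with \(s=\ell\) and
\(r=\lfloor\eta Ma^-\rfloor\), there is a binary linear code \(\cB\) of length
\(Ma^-\), minimum distance greater than \(\eta Ma^-\), and dimension
\[
 \nu\geq(1-L^{-2})Ma^-\geq(1-5/L)\kappa.
\]
Split its words into \(M\) blocks of length \(a^-\), one for each cell. A
nonzero word has more than \(\eta M\) nonzero blocks. Identify \(\cB\) linearly
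with \(\F_{2^\nu}\). As \(\nu\geq\ell\), we can fix distinct elements
\(\alpha_u\in\F_{2^\nu}\) for \(u\in[n]\).

\begin{definition}[Layered code]
A message is a tuple \((P_1,\ldots,P_{L-1})\) of polynomials over
\(\F_{2^\nu}\) with
\[
 \deg P_j\leq(L-j)\kappa-K.
\]
For a row \(u\) and a cell \(b\), let \(z_u(b)\in\F_2^{(L-1)a^-}\) be the
concatenation of the \(b\)-th blocks of the words
\(P_1(\alpha_u),\ldots,P_{L-1}(\alpha_u)\) of \(\cB\), in this order. The
codeword of the message has zero loops and edge labels
\[
 x_{uv}\triangleq\bigl\langle g(u,v),\,z_u(c(u,v))\bigr\rangle
 \qquad(u<v),
\]
where the inner product uses the first \((L-1)a^-\) coordinates of \(g(u,v)\).
The set of these words is the linear code \(\cC\).
\end{definition}

\begin{theorem}[Explicit node-erasure codes]
\label{thm:node}
There is an absolute constant \(C\) such that the following holds for
\(n\geq16\), \(0<\eps\leq1/2\), and
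\begin{equation}
 2^{(\eps^{-1}\log\log n)^C}\leq k\leq n.
\label{eq:main-range}
\end{equation}
There is an explicit binary linear code \(\cC\subseteq\cG_2(n)\) that corrects
\(n-k\) node erasures and satisfies
\[
 \dim\cC\geq(1-\eps)\binom{k+1}2.
\]
All its loop labels are zero, and every nonzero codeword is a graph with no
clique and no independent set of size \(k\).
\end{theorem}

\begin{proof}
Take \(L\triangleq\lceil10/\eps\rceil\) and
\(\kappa\triangleq\lfloor k/L\rfloor\). For a sufficiently large \(C\),
condition \eqref{eq:main-range} implies \eqref{eq:range}.

Fix a nonzero message and a set \(T\) of \(L\kappa\leq k\) vertices. Let \(j\)
be the largest index with \(P_j\ne0\), and let \(W\) consist of the last
\(j\kappa\) vertices of \(T\). By the degree bound, \(P_j(\alpha_u)\ne0\) for at
least \(K\) of the first \((L-j)\kappa\) vertices \(u\) of \(T\). By
Theorem~\ref{thm:rows}, one of these rows \(u\) is good for \(W\).

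The word \(P_j(\alpha_u)\in\cB\) has more than \(\eta M\) nonzero blocks, so one
of them belongs to a \(j\)-regular cell \(b\). The vector \(z_u(b)\) is nonzero.
By the maximality of \(j\), it is supported on its first \(ja^-\) coordinates.
A nonzero linear functional is not constant on an affinely spanning set. Thus
condition (i) of Definition~\ref{def:good} gives \(v,v'\in W\), both in cell
\(b\) and both larger than \(u\), with \(x_{uv}=0\) and \(x_{uv'}=1\). The
codeword therefore has an edge and a non-edge inside \(T\). This proves the
correction and Ramsey properties, and it shows that the encoding is injective.

Since \(K\leq\kappa/L\),
\[
 \dim\cC\geq\nu\sum_{j=1}^{L-1}\bigl((L-j)\kappa-K\bigr)
 \geq\Bigl(1-\frac5L\Bigr)\Bigl(1-\frac1L\Bigr)\binom L2\kappa^2
 \geq\Bigl(1-\frac7L\Bigr)\frac{(L\kappa)^2}2.
\]
Also \(L\kappa\geq k+1-L\geq(1-1/L)(k+1)\), so the dimension is at least
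\((1-9/L)\binom{k+1}2\).

To compute the generator column of an edge, we evaluate \(F\) at \(m\) points,
evaluate \(\Ext\) once, and do linear algebra in dimension \(k^{O(1)}\). This
takes time \(k^{O(1)}\).
\end{proof}

The gap tends to zero uniformly over the range. Whenever
\(\log k\geq(\log\log n)^{2C}\), we may take \(\eps=(\log k)^{-1/(2C)}\).

A single layer gives the corresponding result for row and column erasures in
arrays.

\begin{corollary}[Crisscross erasures]
If \(k\) and \(k'\) both satisfy \eqref{eq:main-range}, there is a binary
linear code of \(n\times n\) arrays, constructible in polynomial time and of
dimension at least \((1-\eps)kk'\), in which every codeword is determined by
each of its \(k\times k'\) submatrices.
\end{corollary}

\begin{proof}
Take \(L\) as above and \(\kappa\triangleq k'\). As \(\log K\leq\Lambda^{O(1)}\),
we have \(K\leq k/L\) for large \(C\). Use one polynomial of degree at most
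\(k-K\), and define \(x_{uv}\) by the same inner product for all ordered pairs.
The preceding argument applies with \(j=1\), with \(W\) the \(k'\) surviving
columns, and with \(u\) chosen among the \(k\) surviving rows. The dimension is
at least \(\nu(k-K)\geq(1-6/L)kk'\).
\end{proof}

\section{The Complementary Clique Metric}
\label{sec:clique}

For clique erasures we use the vectors \(g(u,v)\) as parity-check columns.
The layers are now processed from the lowest to the highest, and the irregular
cells and exceptional rows are handled by a few additional checks.

For a graph word \(x\), let \(x_u\in\F_2^n\) have entry \(x_{uv}\) in position
\(v>u\) and zero in all other positions. Write \(g^{(j)}(u,v)\) for the
\(j\)-th block of \(a^+\) coordinates of \(g(u,v)\). We attach the following
syndromes to row \(u\).
\begin{itemize}
\item For \(1\leq j\leq L\), the syndrome \(\sigma_{u,j}\in(\F_2^{a^+})^M\) has
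\(b\)-th block
\[
 \sum_{v>u:\ c(u,v)=b}x_{uv}\,g^{(j)}(u,v).
\]
\item The syndrome \(\sigma_{u,0}\) consists of the checks of
Lemma~\ref{lem:vandermonde} on \(x_u\), with \(s=\ell\) and
\(r=\lfloor\eta L\kappa\rfloor\), padded to \(\lfloor\kappa/L\rfloor\) bits.
\item The syndrome \(\sigma_{u,\infty}\) consists of the same checks with
\(r=L\kappa\). It has \(L\kappa\ell\) bits.
\end{itemize}
Every syndrome has at least \(\ell\) bits. Put
\[
 r_0\triangleq L\kappa,\qquad
 r_j\triangleq(L-j+1)\kappa+LK\quad(1\leq j\leq L),\qquad
 r_\infty\triangleq LK.
\]

\begin{definition}[Layered check code]
The code \(\cD\) consists of the graph words with the following properties. For
each \(j\in\{0,1,\ldots,L,\infty\}\), the sequence \((\sigma_{u,j})_{u\in[n]}\)
satisfies the checks of Lemma~\ref{lem:vandermonde} with \(r=r_j\). The vector
of loop labels satisfies those checks with \(s=\ell\) and \(r=L\kappa\).
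\end{definition}

\begin{theorem}[Explicit clique-erasure codes]
\label{thm:clique}
There is an absolute constant \(C\) such that, for \(n\geq16\),
\(0<\eps\leq1/2\), and \(k\) satisfying \eqref{eq:main-range}, there is an
explicit binary linear code in \(\cG_2(n)\) that corrects \(k\)-clique erasures
and has redundancy at most
\[
 (1+\eps)\binom{k+1}2.
\]
\end{theorem}

\begin{proof}
Take \(L\triangleq\lceil10/\eps\rceil\) and
\(\kappa\triangleq\lceil k/L\rceil\). We build \(\cD\) on \(2n\geq L\kappa\)
vertices, where \eqref{eq:range} holds for large \(C\), and keep the
parity-check columns of the first \(n\) vertices. It suffices to show that a
word \(x\in\cD\) supported inside \(\Cl(T)\), with \(|T|=L\kappa\), is zero.

At most \(L\kappa\) loops and at most \(L\kappa\) rows of \(x\) are nonzero.
Hence all loops vanish and \(\sigma_{u,0}=0\) for every \(u\). Let \(W_j\) be
the set of the last \(j\kappa\) vertices of \(T\). We prove by induction on
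\(j\) that \(\sigma_{u,i}=0\) for all \(u\) and all \(1\leq i\leq j\), and that
at most \(jK\) rows indexed by \(W_j\) are nonzero. For \(j=0\) there is
nothing to prove.

Assume the claim for \(j-1\). The total number of nonzero rows is at most
\[
 (L-j+1)\kappa+(j-1)K\leq r_j,
\]
so \(\sigma_{u,j}=0\) for every \(u\). Suppose that \(u\in W_j\) is good for
\(W_j\). The vector \(x_u\) is supported on \(W_j\). In each \(j\)-regular
cell, the equations \(\sigma_{u,1}=\cdots=\sigma_{u,j}=0\) give a linear
relation among the first \(ja^+\) coordinates of the vectors \(g(u,v)\), with
coefficients the entries of \(x_u\). By condition (ii) of
Definition~\ref{def:good}, these entries vanish. Thus \(x_u\) has weight at
most \(\eta|W_j|\leq\eta L\kappa\), and \(\sigma_{u,0}=0\) forces \(x_u=0\).
By Theorem~\ref{thm:rows}, fewer than \(K\) rows indexed by \(W_j\) are
nonzero. This completes the induction.

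At \(j=L\), at most \(LK\) rows are nonzero, so \(\sigma_{u,\infty}=0\) for
every \(u\). Each row has weight at most \(L\kappa\), and therefore \(x=0\).

By \eqref{eq:table-size}, the number of checks is at most
\[
 \Bigl(1+\frac4L\Bigr)\kappa\Bigl(\binom{L+1}2\kappa+L^2K\Bigr)
 +\kappa^2+L^2K\kappa\ell+L\kappa\ell.
\]
From \eqref{eq:slack} we have \(L^2K\ell\leq\kappa\) and \(L\ell\leq\kappa\).
Since \(L\geq10\), the total is at most
\[
 \Bigl(1+\frac4L\Bigr)\Bigl(\binom{L+1}2+1\Bigr)\kappa^2+3\kappa^2
 \leq\Bigl(1+\frac7L\Bigr)\frac{(L\kappa)^2}2.
\]
Finally, \(L\kappa\leq k+L\leq(1+L^{-2})k\), which gives the bound
\((1+8/L)\binom{k+1}2\). Explicitness follows as in Theorem~\ref{thm:node}.
\end{proof}

\begin{corollary}[Locally uniform graphs]
In the range \eqref{eq:main-range}, there is an explicit linear map from at
most \((1+\eps)\binom{k+1}2\) uniform bits to graphs on \(n\) vertices under
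which the subgraph induced on each set of \(k\) vertices is exactly uniform.
\end{corollary}

\begin{proof}
Take a uniform combination of the rows of the parity-check matrix. The columns
indexed by \(\Cl(T)\) are linearly independent for every \(k\)-set \(T\), so
the corresponding coordinates are independent and uniform.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

Theorems~\ref{thm:node} and~\ref{thm:clique} attain both Singleton bounds up to
a factor \(1+o(1)\) by explicit binary codes, for all \(k\) above a
quasi-polylogarithmic threshold. Three questions remain.

First, random codes attain the bounds asymptotically whenever
\(k/\log n\to\infty\), and our construction does not reach this range. Each
edge must select a hash function from a family large enough for all sets of
columns, which takes about \(\log\log n\) jointly pseudorandom bits or more.
An analogue of Proposition~\ref{prop:independent} with \(\log K=O(\tau)\),
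together with shorter seeds for the hash, is the natural route to
\(k=(\log n)^{O(1)}\). Going below every power \((\log n)^c\) with \(c>1\),
while keeping the Ramsey property, would improve the explicit Ramsey graphs
of \cite{Li23}.

Second, our relative gap is only \((\log k)^{-\Omega(1)}\), whereas random
codes have relative gap \(O(\log n/k)\). The method says nothing about exact
Singleton optimality.

Third, the decoder knows which vertices have failed. The node distance of
\(\cC\) also permits the correction of \(\lfloor(n-k)/2\rfloor\) corrupted
vertices in unknown positions, but we give no efficient algorithm for this
task.

\appendix

\section{Proof of the Near-Independence Proposition}
\label{app:independent}

We use two published results. The first is the non-malleable extractor of
Chattopadhyay, Goyal, and Li, with its parameters weakened to a common
polynomial bound.

\begin{theorem}[\cite{CGL}]
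\label{thm:nm}
There is a constant \(c_2\) with the following property. Let \(t\geq1\) and
\(0<\gamma<1/2\), and suppose that
\(h\triangleq\lceil(t\log(\ell/\gamma))^{c_2}\rceil\leq\ell\). There are
\(1\leq d\leq h\) and a polynomial-time function
\(\nm:\{0,1\}^\ell\times\{0,1\}^d\to\{0,1\}\) such that the following holds.
Let \(u\) be uniform on a set of size at least \(2^h\), let \(y\) be an
independent uniform seed, and let \(\phi_1,\ldots,\phi_t\) be maps on the seeds
without fixed points. Then
\[
 \bigl(\nm(u,y),\,\nm(u,\phi_1(y)),\ldots,\nm(u,\phi_t(y)),\,y\bigr)
\]
is within total variation distance \(\gamma\) of the same tuple with its first
entry replaced by an independent uniform bit.
\end{theorem}

The second is the extractor of Chattopadhyay and Zuckerman for non-oblivious
bit-fixing sources.

\begin{theorem}[\cite{CZ}]
\label{thm:resilient}
For every \(0<\delta<1\) there are \(c_3,C_3>0\) such that, for every
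sufficiently large \(D\), there is a polynomial-time function
\(f:\{0,1\}^D\to\{0,1\}\) with the following property. If a random vector
\(Z\) has uniform and \(\lceil(\log D)^{C_3}\rceil\)-wise independent
coordinates outside some set of at most \(D^{1-\delta}\) positions, then
\[
 \bigl|\Pr[f(Z)=1]-1/2\bigr|\leq D^{-c_3}.
\]
No assumption is made on the exceptional coordinates.
\end{theorem}

Put \(t_0\triangleq\lceil(\log D)^{C_3}\rceil\). To treat several evaluations
of \(f\) at once, we use the dual form of limited independence, as in
Bazzi \cite{Bazzi}.

\begin{lemma}[Majorizing polynomials]
\label{lem:majorant}
For every set \(J\) of at most \(D^{1-\delta}\) positions and every
\(z\in\{0,1\}\), there is a real polynomial \(p\) of degree at most \(t_0\), in
the variables outside \(J\), such that \(p\geq\mathbf 1[f=z]\) on
\(\{0,1\}^D\) and the uniform mean of \(p\) is at most \(1/2+D^{-c_3}\).
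\end{lemma}

\begin{proof}
For an assignment outside \(J\), let \(\psi\) be one if some completion has
\(f=z\), and zero otherwise. Choose such a completion whenever there is one.
Theorem~\ref{thm:resilient} then gives \(\E\psi\leq1/2+D^{-c_3}\) under every
\(t_0\)-wise independent distribution with uniform marginals. Maximizing
\(\E\psi\) over these distributions is a linear program, whose equality
constraints prescribe the Fourier coefficients of degree at most \(t_0\). Its
dual minimizes the uniform mean of a polynomial \(p\geq\psi\) of degree at most
\(t_0\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:independent}]
The symbols \(t\), \(d\), and \(\Ext\) below are local to this proof. Let
\(\delta\triangleq1/(4c_1)\), with \(c_1\) from Theorem~\ref{thm:extractors}.
For a sufficiently large absolute integer \(A\), put
\[
 D\triangleq2^{A\tau},\qquad
 t\triangleq\tau t_0,\qquad
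 \beta\triangleq D^{-4t},\qquad
 \xi_1\triangleq D^{-\delta}/4.
\]
Take \(\nm\), \(h\), and \(d\) from Theorem~\ref{thm:nm} with
\(\gamma=\beta^2\). Since \(\log\ell\leq\tau\), we have \(h\leq\tau^{O(1)}\).
Choose \(C_1\) so that \(2h\leq\tau^{C_1}\). Then \(2h<\ell\) and
\(K\geq2^{2h}\).

\emph{Bad seeds.} Let \(|U|\geq2^h\). Call a seed \(y\) bad for \(U\) if some
set \(I\) of at most \(t\) seeds other than \(y\) satisfies
\[
 \Bigl|\E_{u\in U}(-1)^{\nm(u,y)+\sum_{y'\in I}\nm(u,y')}\Bigr|>2\beta.
\]
At each bad seed, let the values \(\phi_i(y)\) include the elements of such a
set \(I\); choose all other values arbitrarily, without fixed points.
Conditionally on a bad seed, the two tuples in Theorem~\ref{thm:nm} are at
distance greater than \(\beta\). Their average distance is at most
\(\beta^2\), so the set of bad seeds has density at most \(\beta\).

Apply this to a set of \(2^{\ell-1}\) inputs on which \(\nm(\cdot,0)\) is
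constant. The seed \(0\) is bad for that set, with \(I=\varnothing\). Hence
\(2^{-d}\leq\beta\), and in particular \(d>2\log D\).

\emph{The function.} Theorem~\ref{thm:extractors}(a) gives a
\((2h,\xi_1)\)-extractor \(\Ext\) with inputs of length \(\ell\) and outputs of
length \(d-2\log D\). Its seed length is at most
\(c_1(\log\ell+2)+\frac14\log D\leq\log D\), so we may index its seeds by
\(j\in\F_D\). Regard \(w\in\{0,1\}^\ell\) as a polynomial of degree less than
\(\ell\) with binary coefficients, and define
\[
 y(w,j)\triangleq\bigl(j,\,w(j),\,\Ext(w,j)\bigr)\in\{0,1\}^d,
 \qquad
 F(u,w)\triangleq f\Bigl(\bigl(\nm(u,y(w,j))\bigr)_{j\in\F_D}\Bigr).
\]
This function is computable in time \((D\ell)^{O(1)}=2^{O(\tau)}\). The entry
\(w(j)\) ensures that distinct strings \(w\) share few seeds.

\emph{The exceptional set.} Fix \(U\) with \(|U|\geq K\). Let \(Y^*\) be the
projection of its set of bad seeds onto the last \(d-2\log D\) bits. The
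density of \(Y^*\) is at most \(D^2\beta\leq\xi_1\). Define
\[
 B(U)\triangleq
 \bigl\{w:\ \Ext(w,j)\in Y^*\text{ for more than }2\xi_1D\text{ indices }j\bigr\}.
\]
If \(|B(U)|\geq K\), the output of \(\Ext\) on this set would lie in \(Y^*\)
with probability greater than \(2\xi_1\), contrary to the extractor property.
Thus \(|B(U)|<K\).

\emph{Joint independence.} Let \(w_1,\ldots,w_r\notin B(U)\) be distinct, with
\(r\leq\tau\). Let \(J_i\) be the set of indices \(j\) for which \(y(w_i,j)\) is
bad or \(w_i(j)=w_{i'}(j)\) for some \(i'\ne i\). For large \(A\),
\[
 |J_i|\leq2\xi_1D+\tau\ell\leq D^{1-\delta}.
\]
The seeds \(y(w_i,j)\) with \(j\notin J_i\) are pairwise distinct, and none is
bad. Consequently, among the bits
\[
 Z_{i,j}\triangleq\nm\bigl(u,y(w_i,j)\bigr)
 \qquad(1\leq i\leq r,\ j\notin J_i),
\]
every nonempty parity of at most \(t\) bits has bias at most \(2\beta\) when
\(u\) is uniform in \(U\).

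Fix \(z\in\{0,1\}^r\), and let \(p_i\) be the polynomial of
Lemma~\ref{lem:majorant} for \(J_i\) and \(z_i\), in the variables
\(Z_{i,j}\). As \(p_i\geq0\), each of its Fourier coefficients is bounded in
absolute value by its mean, which is at most one. It has at most
\((D+1)^{t_0}\) nonzero coefficients. The \(p_i\) involve disjoint variables.
Their product therefore has degree at most \(t\), constant coefficient at most
\((1/2+D^{-c_3})^r\), and Fourier \(\ell_1\)-norm at most \((D+1)^t\). It
majorizes the indicator of the event \(F(u,w_i)=z_i\) for all \(i\). For large
\(A\), this event has probability at most
\[
 \bigl(\tfrac12+D^{-c_3}\bigr)^r+2\beta(D+1)^t
 \leq2^{-r}+\tau D^{-c_3}+2D^{-2t}
 \leq2^{-r}+8^{-\tau}.
\]
This upper bound holds for all \(2^r\) outcomes, whose probabilities sum to
one. Each probability is therefore at least
\(2^{-r}-2^r8^{-\tau}\geq2^{-r}-4^{-\tau}\).
\end{proof}

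\section{Proof of the Rare-Arrival Lemma}
\label{app:rare}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Let \(\varphi\) be the indicator of an arbitrary event. For an outcome \(y\),
let \(y^I\) be obtained by replacing the entries outside \(I\) by \(\bot\), and
let \(X(y)\) be the number of entries of \(y\) different from \(\bot\). Put
\[
 \varphi_I(y)\triangleq\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\varphi(y^{I'}).
\]
The function \(\varphi_I\) depends only on \(y_I\), vanishes unless
\(y_I\in G^I\), and is bounded by \(2^{|I|}\) in absolute value. By M\"obius
inversion, \(\varphi=\sum_I\varphi_I\). Let
\(\psi\triangleq\sum_{|I|<t}\varphi_I\).

If \(X<t\), then \(\varphi=\psi\). If \(X\geq t\), then
\(\binom Xi\leq\binom Xt\binom ti\) for \(i\leq t\), so
\[
 |\varphi-\psi|\leq1+\sum_{i<t}2^i\binom Xi\leq3^t\binom Xt.
\]
Independence gives \(\E\binom{X(Y')}i\leq\mu^i/i!\). For \(i\leq t\), the
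hypothesis gives the same bound for \(Y\), with an additional factor of at most
two. Since \((3\mu)^t/t!\leq(3e\mu/t)^t\leq2^{-t}\),
\[
 \E|\varphi(Y)-\psi(Y)|+\E|\varphi(Y')-\psi(Y')|\leq3\cdot2^{-t}.
\]
Comparing the remaining terms one at a time gives
\[
 |\E\psi(Y)-\E\psi(Y')|
 \leq2^{-t}\sum_{i<t}\frac{(2\mu)^i}{i!}
 \leq2^{-t}e^{t/10}\leq2^{-t/2}.
\]
Hence \(|\E\varphi(Y)-\E\varphi(Y')|\leq4\cdot2^{-t/2}\).
\end{proof}

\end{document}
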